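\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{^{\mathsf T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Maxima of $Q$-eigenvalue sums:\\ The gap in the signless Brouwer inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2013, Ashraf, Omidi and Tayfeh-Rezaie conjectured that the $k$ largest signless Laplacian eigenvalues of a graph $G$ sum to at most $e(G)+\binom{k+1}2$. Yuan and Zhang (2026) proved this, with strict inequality for $k\ge2$. We study how close an $n$-vertex graph can come to the bound. For every fixed $k\ge2$ and large $n$, we show that the closest graph is unique and equals $K_{k-1}\vee(K_2\cup(n-k-1)K_1)$, the graph proposed by Amaro, de Lima, Oliveira, Lavor and Abreu in 2016. The threshold on $n$ must be at least quadratic in $k$. We also prove that the smallest gap has order $k^2/n$ in the whole range $2\le k\le n$.
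\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple. The \emph{signless Laplacian} $Q(G)$ of a graph $G$ is the sum of its adjacency matrix and its diagonal degree matrix. If $G$ has $n$ vertices and $e(G)$ edges, we write $q_1(G)\ge\dots\ge q_n(G)$ for the eigenvalues of $Q(G)$, and put
$$
\sigma_k(G)=q_1(G)+\dots+q_k(G),\qquad f_k(G)=e(G)+\binom{k+1}2-\sigma_k(G).
$$
Let $S_{n,h}^+=K_h\vee(K_2\cup(n-h-2)K_1)$, where $\vee$ denotes the join.

Brouwer~\cite{BH} conjectured that the $k$ largest Laplacian eigenvalues sum to at most $e(G)+\binom{k+1}2$, and Kothari and Tudose~\cite{KT} recently proved it. Ashraf, Omidi and Tayfeh-Rezaie~\cite{AOT} conjectured the signless analogue $f_k(G)\ge0$. Partial results were obtained for special values of $k$~\cite{AOT,CHJL}, for threshold graphs~\cite{HPTT}, and up to an error $O(k^{3/2})$~\cite{Lew}. Yuan and Zhang~\cite{YZ} then proved the conjecture and showed that $f_k(G)>0$ whenever $k\ge2$.

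This leaves the problem of finding the least value of $f_k$ on graphs of order $n$. Oliveira, de Lima, Rama and Carvalho~\cite{OLRC} conjectured that $S_{n,1}^+$ minimizes $f_2$, which was confirmed by Zhou, He and Shan~\cite{ZHS}; see also~\cite{ZDH}. For $k\ge3$, Amaro, de Lima, Oliveira, Lavor and Abreu~\cite{ALOLA} conjectured that the extremal graph is $S_{n,k-1}^+$. As $\sigma_k$ grows when edges are added, we read ``extremal'' as minimizing $f_k$, just as for $k=2$. Our main result proves this for large $n$.

\begin{theorem}\label{thm:main}
For each $k\ge2$ there is $n_0(k)$ such that all graphs $G$ of order $n\ge n_0(k)$ satisfy
$$
f_k(G)\ge f_k(S_{n,k-1}^+)=\frac{2k(k-1)^2}{(k+1)n}+O_k(n^{-2}),
$$
and $S_{n,k-1}^+$ is the only graph attaining equality.
\end{theorem}

In particular, for such $n$ the graph $S_{n,k-1}^+$ uniquely maximizes $\sigma_k$ among graphs of its order and size. Our second result strengthens the theorem of Yuan and Zhang for all $n\ge k\ge2$. Its proof does not use their theorem.

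\begin{theorem}\label{thm:uniform}
There is an absolute constant $c>0$ such that every $n$-vertex graph $G$ satisfies
$$
\sigma_k(G)\le e(G)+\binom{k+1}2-\frac{ck^2}{n}\qquad(2\le k\le n).
$$
\end{theorem}

This is best possible up to the value of $c$. Indeed, $f_k(S_{n,k-1}^+)<2k^2/n$ for $n\ge k+2$ by Lemma~\ref{lem:benchmark}, and $f_k(K_n)\le k$ for $n\in\{k,k+1\}$. Finally, Theorem~\ref{thm:main} is false without a lower bound on $n$.

\begin{proposition}\label{prop:small}
If $2k+2\le n\le(k-3)^2/16$, then $S_{n,k-1}^+$ does not minimize $f_k$ among graphs of order $n$.
\end{proposition}

Our approach comes from the work of Wang and Ma~\cite{WM} on the $Q$-index of graphs with no odd wheel. They eliminate the vertices of small degree by a Schur complement, show that every defect costs more than the error in the reduced problem, and combine this with a stability theorem. Here the elimination has to be carried out for a whole invariant subspace and to second order, since the competing graphs differ by only $O(1/n)$.

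Section~2 contains the preliminary estimates. Section~3 treats graphs that already have nearly the right structure. Theorem~\ref{thm:uniform} is proved in Section~4 and yields a stability theorem in Section~5. Section~6 proves Theorem~\ref{thm:main} and Proposition~\ref{prop:small}.

\section{Preliminaries}
\subsection{Basic notation and estimates}
For a vertex set $X$, let $N_X(v)$ be the set of neighbors of $v$ in $X$, let $d_X(v)=|N_X(v)|$, and let $e(X)=e(G[X])$. We write $\one$ and $J$ for the all-ones vector and matrix, $e_v$ for a standard basis vector, and $\preceq$ for the positive semidefinite order. Put $x_+=\max\{x,0\}$, and $\binom x2=x(x-1)/2$ for every integer $x$.

We use Cauchy interlacing and Ky Fan's theorem that the sum of the $k$ largest eigenvalues of a symmetric matrix $M$ is the maximum of $\tr(MP)$ over orthogonal projections $P$ of rank $k$. We also use that the inertia of a symmetric matrix is the sum of the inertias of a nonsingular principal block and its Schur complement. See~\cite{HJ} for these facts. Put
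$$
\phi_k=\frac{2k(k-1)^2}{k+1}=2(k-1)(k-2)+\frac{4(k-1)}{k+1}.
$$

\begin{lemma}\label{lem:benchmark}
Let $k\ge2$, $n\ge k+2$ and $h=k-1$. Then $Q(S_{n,h}^+)$ has $k$ eigenvalues greater than $h$, the eigenvalue $h$ with multiplicity $n-k-1$, and one eigenvalue $\theta<h$. Moreover,
$$
f_k(S_{n,h}^+)=\theta<\frac{2k(k-1)}n,\qquad \theta=\frac{\phi_k}n+O_k(n^{-2}).
$$
\end{lemma}
\begin{proof}
Partition the vertices into $K_h$, $K_2$ and the rest. A vector supported on one class and summing to zero is an eigenvector, with eigenvalue $n-2$, $h$ and $h$, respectively. The other three eigenvalues are those of the quotient matrix
$$
\begin{pmatrix}n+h-2&2&n-h-2\\h&h+2&0\\h&0&h\end{pmatrix},
$$
whose characteristic polynomial (cf.~\cite{WM}) is
$$
p(x)=x^3-(n+3h)x^2+((h+2)n+4h^2-4)x-2h^2(h+1).
$$
Since $p(h)>0>p(h+2)$, exactly one root $\theta$ is less than $h$. Hence $\sigma_k=2e(S_{n,h}^+)-h(n-k-1)-\theta$, which gives $f_k=\theta$. The largest root is at least $q_1(K_{1,n-1})=n$, and the roots have product $2h^2(h+1)$. So $0<\theta<2h(h+1)/n$, and $p(\theta)=0$ gives the expansion.
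\end{proof}

\subsection{A structural lemma}
Let $V(G)=L\sqcup R$, $\ell=|L|\ge1$ and $N=|R|$. For $i,j\in L$ and $v\in R$, put
$$
b_i=d_R(i),\quad b_*=\min_{i\in L}b_i,\quad c_{ij}=|N_R(i)\cap N_R(j)|,\quad \nu_v=\ell-d_L(v),
$$
and let $\chi_v\in\mathbb R^L$ be the indicator vector of $N_L(v)$. With $D=\diag(b_i)$ and $E=Q(G[L])$, we have
$$
Q(G)=\begin{pmatrix}D+E&B\\B\T&C\end{pmatrix},\qquad C=Q(G[R])+\diag(d_L(v)).
$$
Let $\rho$ be the proportion of vertices $v\in R$ with $\nu_v\ge1$. When $b_*>0$, define
$$
\Psi=\sum_{i\ne j}\left(\frac{b_i-c_{ij}}{b_i^2}+\frac{c_{ij}}{b_ib_j}+\frac{c_{ij}^2}{b_i^2b_j}\right),
$$
where the sum runs over ordered pairs, and
$$
W=\sum_{v\in R}\frac{\chi_v\chi_v\T}{2+\nu_v},\qquad \Omega=\one\T(D+W)^{-1}\one.
$$
Since $0\preceq W\preceq\frac\ell2D$, we have
\begin{equation}\label{eq:omega}
\frac2{(\ell+2)b_*}\le\Omega\le\frac\ell{b_*}.
\end{equation}
Deleting edges between $L$ and $R$ can decrease $\Psi$. The next lemma shows that $2\Omega$ more than compensates for this.

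\begin{lemma}\label{lem:sets}
If $b_*>0$, then
$$
N\Psi\ge2\ell(\ell-1)-\frac54\rho,\qquad 2N\Omega\ge\frac{4\ell}{\ell+2}+\frac43\rho.
$$
\end{lemma}
\begin{proof}
Fix $i\ne j$, and let $g$ be the sum of the terms $(i,j)$ and $(j,i)$ of $\Psi$. Put $U=b_i+b_j-c_{ij}$, $p=1-b_i/U$ and $p'=1-b_j/U$, so that $c_{ij}/U=1-p-p'\ge0$. With $u=p/(1-p)$ and $u'=p'/(1-p')$, direct expansion gives
$$
Ug=4-pp'\left[(2+u+u')(1-uu')-(u-u')^2\right].
$$
For $s=u+u'$, the bracket equals $2+s-s^2+uu'(2-s)$. This is at most $2+s-s^2/2\le5/2$, as $uu'\le s^2/4$.

Let $\eps_{ij}=1-U/N$ and $\eps_i=1-b_i/N=p+\eps_{ij}(1-p)$, and define $\eps_j$ likewise. Since $p+p'\le1$,
$$
\eps_i\eps_j\ge pp'+\eps_{ij}(p^2+p'^2)\ge(1+\eps_{ij})pp'.
$$
It follows that
$$
Ng\ge\left(4-\tfrac52pp'\right)(1+\eps_{ij})\ge4+4\eps_{ij}-\tfrac52\eps_i\eps_j.
$$
Let $\nu=\nu_v$ for a uniformly random $v\in R$. Then $\sum_{i<j}\eps_{ij}=\mathbb E\binom\nu2$ and $\sum_{i<j}\eps_i\eps_j\le\frac12(\mathbb E\nu)^2\le\frac12\mathbb E\nu^2$. As $\nu$ is an integer,
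$$
N\Psi-2\ell(\ell-1)\ge\mathbb E\left(\tfrac34\nu^2-2\nu\right)\ge-\tfrac54\rho.
$$

For the second inequality, note that
$$
\one\T(D+W)\one=(\ell+2)\sum_{v\in R}\frac{\ell-\nu_v}{2+\nu_v}
=\frac{N\ell(\ell+2)}2\left(1-\frac{\ell+2}\ell\,\mathbb E\frac\nu{\nu+2}\right).
$$
The Cauchy--Schwarz inequality gives $\Omega\ge\ell^2/\one\T(D+W)\one$. Using $1/(1-y)\ge1+y$, we obtain $2N\Omega\ge\frac{4\ell}{\ell+2}+4\,\mathbb E\frac\nu{\nu+2}\ge\frac{4\ell}{\ell+2}+\frac43\rho$.
\end{proof}

\subsection{Schur-complement estimates}
In this subsection we consider a sequence of partitioned graphs for which
\begin{equation}\label{eq:sep}
\ell\text{ is fixed},\qquad b_*\to\infty,\qquad e(R)=o(b_*).
\end{equation}
The $b_i$ need not have the same order of magnitude. The first lemma eliminates $R$ for $\ell$ eigenvalues at once, by the classical fixed-point construction of an invariant subspace~\cite{Stewart}.

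\begin{lemma}\label{lem:top}
Under \eqref{eq:sep}, we have $q_\ell(G)\to\infty$ and $\sigma_\ell(G)=\sum_{i\in L}d(i)+\ell+O(1/b_*)$. If $L$ is a clique, then
$$
\sigma_\ell(G)=\sum_{i\in L}d(i)+\ell-\Psi+o(1/b_*).
$$
\end{lemma}
\begin{proof}
Let $\|\cdot\|_1$ be the largest absolute column sum. For $N\times\ell$ matrices $X$, put
$$
F(X)=(B\T+CX-XE-XBX)D^{-1},\qquad X_0=B\T D^{-1}.
$$
We have $\|X_0\|_1=1$, $\|B\|_1\le\ell$, $\|E\|_1\le2\ell$ and $\|C\|_1=o(b_*)$. Hence $F$ maps the ball $\|X\|_1\le2$ into itself with Lipschitz constant $o(1)$. Its fixed point $X$ satisfies
\begin{equation}\label{eq:invariant}
Q(G)\binom IX=\binom IX\Lambda,\qquad\text{where }\Lambda=D+E+BX.
\end{equation}
By Gershgorin's theorem, the eigenvalues of $\Lambda$ are at least $b_*-O(1)$. Interlacing gives $q_{\ell+1}(G)\le\|C\|_1=o(b_*)$. So the eigenvalues of $\Lambda$ are $q_1(G),\dots,q_\ell(G)$, and $\sigma_\ell(G)=\sum_{i\in L}d(i)+\tr(BX)$.

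Since $\|CX_0\|_1\le\ell+4e(R)/b_*$, we have $\|F(X_0)-X_0\|_1=O(1/b_*)$. Thus $\|X-X_0\|_1=O(1/b_*)$ and $\|X-F(X_0)\|_1=o(1/b_*)$. As $\tr(BX_0)=\ell$, the first estimate follows. If $L$ is a clique, then $E=(\ell-2)I+J$ and
\begin{equation}\label{eq:traces}
\begin{aligned}
\tr(BCX_0D^{-1})&=\sum_i\frac1{b_i}+\sum_{i\ne j}\frac{c_{ij}}{b_i^2}+O\left(\frac{e(R)}{b_*^2}\right),\\
\tr(BX_0ED^{-1})&=\sum_{i\ne j}\left(\frac1{b_i}+\frac{c_{ij}}{b_ib_j}\right),\\
\tr(BX_0BX_0D^{-1})&=\sum_i\frac1{b_i}+\sum_{i\ne j}\frac{c_{ij}^2}{b_i^2b_j}.
\end{aligned}
\end{equation}
Therefore $\tr(BF(X_0))=\ell-\Psi+o(1/b_*)$.
\end{proof}

\begin{lemma}\label{lem:next}
Assume \eqref{eq:sep}, and let $G[R]$ consist of isolated vertices and a graph $H$ that is a triangle or a star with at least one edge. Put $\mu=e(H)+1$ and $\kappa=4e(H)/\mu$. Then
$$
q_{\ell+1}(G)\le\ell+\mu-(\kappa-o(1))\Omega.
$$
\end{lemma}
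\begin{proof}
The largest eigenvalue of $Q(H)$ is $\mu$, and the others are at most $1$. The entries of its unit Perron vector sum to $\sqrt\kappa$. Obtain $G'$ from $G$ by adding all missing edges between $L$ and $V(H)$, so that $q_{\ell+1}(G)\le q_{\ell+1}(G')$. Fix $0<\eps<1$, and put $\eta=(1-\eps)\kappa\Omega=o(1)$ and $\lambda=\ell+\mu-\eta$.

Suppose that $q_{\ell+1}(G')>\lambda$. The $R$-block of $Q(G')-\lambda I$ is nonsingular and has exactly one positive eigenvalue. Hence its Schur complement
$$
Q(G')_{LL}-\lambda I+\sum_{v\in R\setminus V(H)}\frac{\chi_v\chi_v\T}{\mu-\eta+\nu_v}
+\left(\one\T((\mu-\eta)I-Q(H))^{-1}\one\right)J
$$
is positive definite. Here $Q(G')_{LL}\preceq(1+o(1))D$, and the coefficient of $J$ is at most $-\kappa/\eta+\mu/(\mu-1-\eta)=-\kappa/\eta+O(1)$. Thus $(\kappa/\eta)J\preceq(1+o(1))(D+W)$. Evaluating both forms at $(D+W)^{-1}\one$ gives $1/(1-\eps)\le1+o(1)$, which fails far enough along the sequence. Since $\eps$ is arbitrary, the lemma follows.
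\end{proof}

\section{Proof of the extremal case}
Fix $k\ge2$. Consider a sequence of graphs $G$ of orders $n\to\infty$, each with a clique $L$, such that $b_*\to\infty$. We say that the sequence has
\begin{itemize}
\item \emph{type 1} if $|L|=k-1$, the graph $G[R]$ consists of isolated vertices and a fixed star or triangle $H$ with $e(H)\ge1$, and $V(H)$ is completely joined to $L$;
\item \emph{type 2} if $|L|=k$ and $e(R)=0$.
\end{itemize}

\begin{theorem}\label{thm:extremal}
If a sequence of type 1 or 2 satisfies $f_k(G)\le f_k(S_{n,k-1}^+)$, then $G\cong S_{n,k-1}^+$ once $n$ is large.
\end{theorem}

The proof consists of three claims. Write $h=k-1$. By Lemma~\ref{lem:benchmark},
\begin{equation}\label{eq:hyp}
nf_k(G)\le\phi_k+o(1).
\end{equation}

\begin{claim}\label{c:edge}
Suppose that a clique $L$ of size $h$ satisfies the hypotheses of Lemma~\ref{lem:next}. Then $\rho=o(1)$, and $H=K_2$ for large $n$.
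\end{claim}
\begin{proof}
We have $e(G)=\sum_{i\in L}d(i)-\binom h2+e(H)$. Lemmas~\ref{lem:top} and~\ref{lem:next}, with \eqref{eq:omega} and $\Psi\ge0$, give
$$
f_k(G)\ge\Psi+\kappa\Omega-o(1/b_*)=(1-o(1))(\Psi+\kappa\Omega).
$$
By Lemma~\ref{lem:sets}, $N\Omega\ge2/3$ and
\begin{equation}\label{eq:linear}
N(\Psi+2\Omega)\ge\phi_k+\rho/12.
\end{equation}
So \eqref{eq:hyp} implies $\rho/12+\frac23(\kappa-2)\le o(1)$. Finally, $\kappa=2$ if $H=K_2$, and $\kappa\ge8/3$ otherwise.
\end{proof}

\begin{claim}\label{c:type}
The sequence does not have type 2.
\end{claim}
\begin{proof}
Suppose it does, and label $L$ so that $b_1\ge\dots\ge b_k$. After passing to a subsequence, either $b_k=o(b_{k-1})$ or $b_{k-1}=O(b_k)$. In the first case, Claim~\ref{c:edge} applies to $L\setminus\{k\}$ with $H=K_{1,b_k}$, contrary to $b_k\to\infty$.

In the second case, Lemma~\ref{lem:top} gives $f_k(G)=\Psi+o(1/b_k)$. The term $(k-1,k)$ of $\Psi$ is at least $1/b_{k-1}$, so $f_k(G)=(1+o(1))\Psi$. Lemma~\ref{lem:sets} now yields $nf_k(G)\ge2k(k-1)-\frac54-o(1)$. This contradicts \eqref{eq:hyp}, because $2k(k-1)-\phi_k=4k(k-1)/(k+1)\ge8/3$.
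\end{proof}

Thus the sequence has type 1, with $H=K_2$ and $\rho=o(1)$. To detect a single missing edge, we need an error term proportional to $\rho$.

\begin{claim}\label{c:rigid}
$\rho=0$ for large $n$.
\end{claim}
\begin{proof}
For $A\subseteq L$, let $x_A$ be the proportion of vertices $v\in R$ with $N_L(v)=A$, and let $J_A=\one_A\one_A\T$, where $\one_A$ is the indicator vector of $A$. We regard $x=(x_A)_{A\ne L}$ and $\eps=1/N$ as real variables near $0$, with $x_L=1-\sum_{A\ne L}x_A$. For our graph, $\|x\|_1=\rho$. Put $\hat D=\sum_Ax_A\diag(\one_A)$ and $\Gamma=\sum_Ax_AJ_A$, so that $\hat D=\eps D$ and $\Gamma=\eps BB\T$.

By the implicit function theorem, the equation
\begin{equation}\label{eq:Z}
\begin{aligned}
Z={}&\hat D+\eps E+\eps\sum_Ax_AJ_A(Z-|A|\eps I)^{-1}\\
&+2\eps^2J\left((Z-(h+2)\eps I)^{-1}-(Z-h\eps I)^{-1}\right)
\end{aligned}
\end{equation}
has an analytic solution $Z(x,\eps)$ near $(0,0)$ with $Z(0,0)=I$. Put $\Lambda=NZ$. Let row $v$ of $X$ be $\one\T(\Lambda-(h+2)I)^{-1}$ if $v\in V(H)$, and $\chi_v\T(\Lambda-d_L(v)I)^{-1}$ otherwise. Then \eqref{eq:Z} gives \eqref{eq:invariant}. The eigenvalues of $\Lambda$ are $(1+o(1))N$, while $q_k(G)\le h+2$ by interlacing. Hence $\sigma_h(G)=N\tr Z$.

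Expanding \eqref{eq:Z} in powers of $\eps$, with $Z_1=E+\Gamma\hat D^{-1}$, we get
$$
Z=\hat D+\eps Z_1+\eps^2\Bigl(\sum_Ax_A|A|J_A\hat D^{-2}-\Gamma\hat D^{-1}Z_1\hat D^{-1}\Bigr)+O(\eps^3).
$$
Here $\tr Z_1=h^2$. As in \eqref{eq:traces}, the coefficient of $\eps^2$ has trace $-N\Psi$, which is a function of $x$ alone.

Next put $\lambda=h+2-\eps y$. The Schur complement of the $R$-block of $Q(G)-\lambda I$ is $N(T-2J/y)$, where
$$
T=\hat D+\sum_A\frac{x_AJ_A}{\lambda-|A|}+\eps\left(E-\lambda I-\frac{2J}{\lambda-h}\right).
$$
It is singular if $y=2\cdot\one\T T^{-1}\one$. At $\eps=0$ the right side does not depend on $y$. So this equation has a positive analytic solution $y(x,\eps)$ near $(0,0)$, with $y(x,0)=2N\Omega$. The corresponding $\lambda$ is an eigenvalue of $Q(G)$ in $(h,h+2)$. It equals $q_k(G)$, since $q_h(G)\to\infty$ and $q_{k+1}(G)\le h$ by interlacing.

Using $e(G)=\binom h2+\tr D+1$, we obtain $f_k(G)=N\tr(\hat D-Z)+h^2+\eps y$. Consequently $Nf_k(G)=\Phi(x,\eps)$, where $\Phi$ is analytic near $(0,0)$, depends only on $k$, and satisfies $\Phi(x,0)=N(\Psi+2\Omega)$. The graph $S_{n,h}^+$ corresponds to $x=0$, so $\Phi(0,0)=\phi_k$. The mixed second derivatives of $\Phi$ are bounded near $(0,0)$. Hence \eqref{eq:linear} gives
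$$
0\ge\Phi(x,\eps)-\Phi(0,\eps)=\Phi(x,0)-\Phi(0,0)+O(\eps\rho)\ge\left(\tfrac1{12}-O(\eps)\right)\rho,
$$
and $\rho=0$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
By Claims~\ref{c:edge}--\ref{c:rigid}, for large $n$ the clique $L$ has $k-1$ vertices and is completely joined to $R$, and $e(R)=1$.
\end{proof}

\section{A uniform lower bound}
In this section we prove Theorem~\ref{thm:uniform}. Let $2\le k\le n$. We may assume $e(G)\ge1$. As in~\cite{KT,YZ}, we work with a projection. We split the vertices by degree, in the spirit of Hammer and Simeone~\cite{HS}.

Let $\ell$ be the largest integer such that $G$ has $\ell$ vertices of degree at least $\ell$. There is an $\ell$-set $L$ with $d(i)\ge\ell$ on $L$ and $d(v)\le\ell$ on $R$. Call $v\in R$ \emph{full} if $\nu_v=0$. If possible, choose $L$ so that a full vertex exists. Put $r_v=d_R(v)$ for $v\in R$, so that $\nu_v=\ell-d(v)+r_v$.

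For $i\in L$, let $\bar N(i)$ be its set of nonneighbors in $L\setminus\{i\}$, and let $t_i=|\bar N(i)|$. Then $b_i-t_i-1=d(i)-\ell\ge0$. Put $L_1=\{i\in L:b_i=1\}$ and $\ell_1=|L_1|$. Call $i$ \emph{special} if $(b_i,t_i)=(2,1)$. Define $\alpha_i=1+t_i/2$, $\beta_i=\alpha_i^2+t_i/4$ and
\begin{equation}\label{eq:s}
s_i=(b_i+1)\alpha_i-\beta_i-b_i=\frac{t_i(2b_i-3-t_i)}4\ge\frac{t_i(b_i-2)}4\ge0.
\end{equation}
Let $P$ be an orthogonal projection of rank $k$ with $\tr(Q(G)P)=\sigma_k(G)$. For $i\in L$ and $v\in R$, set
\begin{gather*}
V_i=(I-P)e_i,\qquad Y_i=\alpha_ie_i+\frac12\sum_{j\in\bar N(i)}e_j-\sum_{v\in N_R(i)}e_v,\\
\Theta_v=(\ell-d(v))P_{vv}+\frac{r_v}2-\sum_{v'\in N_R(v)}P_{vv'}.
\end{gather*}
Note that $\|Y_i\|^2=\beta_i+b_i$.

\begin{lemma}\label{lem:identity}
We have
\begin{equation}\label{eq:identity}
\begin{aligned}
f_k(G)={}&\binom{\ell-k}2+\sum_{i\in L}\left(b_i\|V_i\|^2-2\langle Y_i,V_i\rangle+\alpha_i\right)\\
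&+\Bigl\|\sum_{i\in L}V_i\Bigr\|^2+\sum_{v\in R}\Theta_v.
\end{aligned}
\end{equation}
Moreover, for $v\in R$,
\begin{align}
\Theta_v&\ge\nu_v\sum_{i\in L}P_{iv}^2+\tfrac14(r_v-1)_+,\label{eq:theta1}\\
\Theta_v&\ge\left(\ell-d(v)+\tfrac12(r_v-1)_+\right)P_{vv}.\label{eq:theta2}
\end{align}
\end{lemma}
\begin{proof}
We use $\binom{k+1}2-k\ell=\binom{\ell-k}2-\binom\ell2$, $P_{ii}=1-\|V_i\|^2$ and $e(G)-\binom\ell2=\sum_i(b_i-t_i/2)+\sum_vr_v/2$. Expanding $\sigma_k(G)=k\ell+\tr((Q(G)-\ell I)P)$ shows that $f_k(G)-\binom{\ell-k}2-\sum_v\Theta_v$ equals
$$
\sum_{i\in L}\Bigl(\alpha_i+(b_i-t_i-1)\|V_i\|^2-2\sum_{v\in N_R(i)}P_{iv}-\sum_{j\in N_L(i)}P_{ij}\Bigr).
$$
This gives \eqref{eq:identity}, because $\|\sum_iV_i\|^2=\sum_i\|V_i\|^2-\sum_{i\ne j}P_{ij}$ and
$$
2\langle Y_i,V_i\rangle=(2+t_i)\|V_i\|^2-\sum_{j\in\bar N(i)}P_{ij}+2\sum_{v\in N_R(i)}P_{iv}.
$$

Write $p=P_{vv}$, $r=r_v$, $\zeta=\sum_{i\in L}P_{iv}^2\le p$ and $y=\sum_{v'\in N_R(v)}P_{vv'}$. Both inequalities are clear if $r=0$. Otherwise, $P^2=P$ gives $y^2\le r(p(1-p)-\zeta)$. Then \eqref{eq:theta1} follows from $y\le\frac14+y^2\le\frac14+r(\frac14-\zeta)$, and \eqref{eq:theta2} follows from $2y\le r(1-p)+p$.
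\end{proof}

We shall minimize \eqref{eq:identity} one coordinate at a time. If $w\in\mathbb R^L$ is positive and $T=\diag(1/w_i)+J$, then
\begin{equation}\label{eq:square}
\begin{gathered}
y\T Ty-2g\T y=(y-T^{-1}g)\T T(y-T^{-1}g)-g\T T^{-1}g,\\
T^{-1}=\diag(w_i)-\frac{ww\T}{1+\sum_iw_i}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:rows}
Let $\eta=0$ if $\ell_1\le1$ or there is a full vertex, and let $\eta=\min\{1,\ell_1/11\}$ otherwise. Then
$$
f_k(G)\ge\binom{\ell-k}2+\frac{(\ell-1)(\ell-\ell_1)}{216n}+\frac14\sum_{v\in R}(r_v-1)_+-\eta.
$$
\end{lemma}
\begin{proof}
Put $z=(1+\sum_j1/b_j)^{-1}$ and
$$
u_i=\sum_{j\ne i}\frac1{b_j},\qquad U_i=\sum_{j\ne i}\min\left\{1,\frac{b_i}{b_j}\right\}\ge u_i.
$$
Insert \eqref{eq:theta1} into \eqref{eq:identity}. For each vertex $v$, apply \eqref{eq:square} to $y=(V_i(v))_i$ and $g=(Y_i(v))_i$. The matrix $T$ is $D+J$ for $v\in L$, and $D+\nu_vI+J$ for $v\in R$.

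The restrictions of the $Y_i$ to $L$ are nonnegative and have squared norms $\beta_i$. For nonadjacent $i,j$ their inner product is at least $3/2$. So the coordinates in $L$ contribute at least
$$
-\sum_i\frac{\beta_i(1+u_i)}{b_i+1+b_iu_i}+\sum_{ij}\frac{3z}{b_ib_j},
$$
where the last sum is over the nonedges of $G[L]$. A coordinate $v\in R$ contributes at least $-\sum_{i\in N_L(v)}\pi_{iv}$, where, with $A=N_L(v)$ and $\nu=\nu_v$,
\begin{equation}\label{eq:pi}
\frac1{\pi_{iv}}=b_i+\nu+\frac{1+\sum_{j\in A\setminus\{i\}}(b_i+\nu)/(b_j+\nu)}{1+\sum_{j\in L\setminus A}1/(b_j+\nu)}.
\end{equation}
Define
$$
\xi_i=\frac{\beta_i(1+u_i)}{b_i+1+b_iu_i}+\sum_{v\in N_R(i)}\pi_{iv}-\alpha_i.
$$
It suffices to prove that
\begin{equation}\label{eq:goal}
\sum_{ij}\frac{3z}{b_ib_j}-\sum_i\xi_i\ge\frac{(\ell-1)(\ell-\ell_1)}{216n}-\eta.
\end{equation}

Fix $i$ and omit it from the notation. If $\nu=0$, then \eqref{eq:pi} is at least $b+1+U$. If $\nu\ge1$, it is at least $b+\nu+(1+U-\nu)/2$. In both cases $1/\pi_{iv}\ge b+1+U/2$, and hence
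\begin{equation}\label{eq:xi}
(b+1)\xi\le\frac{\beta u}{b+1+bu}-\frac{bU}{2b+2+U}-s.
\end{equation}

\emph{Case 1: $b=1$.} Here $U=u\ge\ell_1-1$, so $\xi\le u/((2+u)(4+u))\le\min\{1/11,1/\ell_1\}$. Let $v$ be the neighbor of $i$ in $R$. Then $\xi=\pi_{iv}-1/(2+u)$. If a full vertex exists, it is $v$, and $\xi=0$. Suppose that $\ell_1=1$ and $\nu\ge1$. The denominator in \eqref{eq:pi} is at most $\frac{2+2\nu}{2+\nu}$, and $\frac{1+\nu}{b_j+\nu}\ge\frac{2+2\nu}{(2+\nu)b_j}$ for $j\ne i$. Thus $1/\pi_{iv}\ge1+\nu+\frac12+u-\frac\nu2\ge2+u$, and $\xi\le0$. In every case, $\sum_{i\in L_1}\xi_i\le\eta$.

\emph{Case 2: $b\ge2$ and $t=0$.} Here $\beta=1$ and $s=0$. The first fraction in \eqref{eq:xi} is at most $7/10$ of the second. If $L_1=\emptyset$, this follows from $U\ge2u$. Otherwise $U\ge u\ge1$, and the ratio is at most $\frac{2b+2+U}{b(b+1+bU)}\le\frac{2b+3}{b(2b+1)}\le\frac7{10}$. Since $U\ge(\ell-1)b/(n-\ell)$,
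$$
-\xi\ge\frac15\cdot\frac U{3b+U}\ge\frac{\ell-1}{15n}.
$$

\emph{Case 3: $t\ge1$.} Replace $U$ by $u$ in \eqref{eq:xi}, and put $y=\frac{2b+2+u}{b+1+bu}\in(0,2]$. We get
$$
(b+1)\xi+s\le\frac{(2-y)(\beta-b/y)}{2b-1}\le\frac{(\sqrt{2\beta}-\sqrt b)_+^2}{2b-1}.
$$
If $b\ge3$, then $2+\frac52t\le b+t\sqrt{2b}$, that is, $\sqrt{2\beta}\le\sqrt b+t/\sqrt2$. By \eqref{eq:s} and $t\le b-1$,
$$
-\xi\ge\frac t{4(b+1)}\left(b-3+\frac1{2b-1}\right).
$$
This is at least $t/80$, and at least $t(\frac1{12}+\frac1{216})$ when $b\ge5$. If $b=2$, then $i$ is special and $\xi\le(\sqrt5-\sqrt2)^2/9<\frac1{12}-\frac1{216}$. In this case $z=2/(3+2u)$, and \eqref{eq:xi} also gives
$$
\frac{3z}8-\xi\ge\frac{2u^2-9u+18}{4(3+2u)(6+u)}>\frac1{216}.
$$

Now give each $i\in L\setminus L_1$ the charge $-\xi_i$. Let $i$ be special, with $\bar N(i)=\{j\}$. If $b_j\ge5$, move $1/12$ from $j$ to $i$. If $b_j\le4$, give $i$ the amount $3z/8$ from the term $3z/(b_ib_j)$ of \eqref{eq:goal}. This term is large enough, even when $j$ is also special. Afterwards each vertex of $L\setminus L_1$ has charge at least $(\ell-1)/(216n)$, which proves \eqref{eq:goal}.
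\end{proof}

To handle $L_1$, we use the rank of $P$ once more. Put
$$
\gamma_i=(b_i+1)\|V_i\|^2-2\langle Y_i,V_i\rangle+\alpha_i\ge\frac{s_i}{b_i+1}\ge0.
$$
Since $\sum_i\|V_i\|^2=\ell-k+\sum_{v\in R}P_{vv}$, identity \eqref{eq:identity} implies
\begin{equation}\label{eq:rank}
f_k(G)\ge\sum_i\gamma_i+\Bigl\|\sum_iV_i\Bigr\|^2+\sum_{v\in R}(\Theta_v-P_{vv})-
\begin{cases}1&\text{if }\ell>k,\\0&\text{if }\ell\le k.\end{cases}
\end{equation}

\begin{lemma}\label{lem:many}
If $\ell_1\ge30$, then $f_k(G)\ge\ell_1/2$.
\end{lemma}
\begin{proof}
Let $v\in R$ have $m$ neighbors in $L_1$, and put $p=P_{vv}$. Each such neighbor $i$ has $\gamma_i=1-2P_{iv}$. So $v$ and these neighbors contribute at least $m-2\sqrt{mp(1-p)}+\Theta_v-p$ to \eqref{eq:rank}. If $m\le\ell_1/2$, then $\nu_v\ge\ell_1/2$, and \eqref{eq:theta2} gives $\Theta_v-p\ge(\nu_v-3)p/2\ge\ell_1p/5$. The contribution is then at least $m-5m/\ell_1$. At most one vertex has $m>\ell_1/2$, and its contribution is at least $m-\sqrt{\ell_1}-1$. Therefore $f_k(G)\ge\ell_1-\sqrt{\ell_1}-7\ge\ell_1/2$.
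\end{proof}

\begin{lemma}\label{lem:nofull}
If $\ell_1\ge2$ and there is no full vertex, then $f_k(G)\ge1/500$.
\end{lemma}
\begin{proof}
Let $v\in R$ have degree $\ell$. If $v$ were adjacent to some $i\in L_1$, then exchanging $i$ and $v$ would give a choice of $L$ for which $i$ is full. Hence $r_v=\nu_v\ge\ell_1$. If $r_v=2$, then $\ell_1=2$, and Lemma~\ref{lem:rows} gives $f_k(G)\ge\frac14-\frac2{11}$. We may thus assume that $r_v\ge3$ for all such $v$. By \eqref{eq:theta2}, $\Theta_v\ge P_{vv}$ for every $v\in R$.

If $\ell>k$, let $a$ be a unit vector supported on $L$ with $Pa=0$. Otherwise let $a=0$. Put
$$
w_i=\frac1{b_i+1},\quad\tau=\sum_iw_i,\quad T=D+I+J,\quad\tilde Y_i=Y_i+a_ia.
$$
We have $\sum_i\langle\tilde Y_i,V_i\rangle=\sum_i\langle Y_i,V_i\rangle+\|a\|^2$. Substitute this into \eqref{eq:rank}, and apply \eqref{eq:square} to each coordinate with $g=(\tilde Y_i(v))_i$. The result is
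$$
f_k(G)\ge\mathcal J-\sum_i\delta_i+\mathcal R,
$$
where $\mathcal R\ge0$ is the sum of the completed squares, and
$$
\mathcal J=\frac{\|\sum_iw_i\tilde Y_i\|^2}{1+\tau},\qquad
\delta_i=w_i\Bigl((2+t_i-b_i)a_i^2+a_i\sum_{j\in\bar N(i)}a_j-s_i\Bigr).
$$
Let $\tilde y=\sum_iw_i\tilde Y_i$. Its restriction to $R$ has squared norm $\sum_{i,j}c_{ij}w_iw_j$. Its restriction to $L$ has squared norm at least $2\langle w,\tilde y\rangle-\|w\|^2\ge\sum_i(1+t_i)w_i^2$. So, if there are $m$ special vertices,
\begin{equation}\label{eq:J}
\mathcal J\ge\frac{\tau+m/9+\sum_{i\ne j}c_{ij}w_iw_j}{1+\tau},\qquad\tau\ge1+\frac m3.
\end{equation}

If $t_i=0$, then $\delta_i=w_i(2-b_i)a_i^2$. If $t_i\ge1$ and $b_i\ge3$, then \eqref{eq:s} and $a_i\sum_{j\in\bar N(i)}a_j\le a_i^2+t_i/4$ give
\begin{equation}\label{eq:delta}
\delta_i\le w_i\left(2a_i^2-t_i(b_i-3)/4\right).
\end{equation}
Thus $\delta_i\le a_i^2/2$ unless $i$ is special. A special vertex with $\bar N(i)=\{j\}$ has $\delta_i=(a_i^2+a_ia_j)/3$.

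\emph{Case 1: $m\ge2$.} Two nonadjacent special vertices satisfy $\delta_i+\delta_j\le\frac23(a_i^2+a_j^2)$. For any other special vertex, use $\delta_i\le\frac23a_i^2+\frac1{12}a_j^2$. Its nonneighbor $j$ has $b_j\ge3$, and \eqref{eq:delta} with $t_j\le b_j-1$ gives
$$
\delta_j+\frac{t_j}{12}a_j^2\le\left(\frac12+t_j\Bigl(\frac1{12}-\frac{b_j-3}{4(b_j+1)}\Bigr)\right)a_j^2\le\frac23a_j^2.
$$
Hence $\sum_i\delta_i\le2/3$, while $\mathcal J\ge17/24$ by \eqref{eq:J}.

\emph{Case 2: $m=1$.} Since $a_ia_j\le\frac56a_i^2+\frac13a_j^2$, the special vertex has $\delta_i\le a_i^2/2+1/9$. Hence $\sum_i\delta_i\le11/18$, while $\mathcal J\ge13/21$. The difference is $1/126$.

\emph{Case 3: $m=0$.} Now $\sum_i\delta_i\le1/2\le\mathcal J$. If $\tau\ge1.01$, or if two vertices of $L_1$ have a common neighbor in $R$, then $\mathcal J\ge\frac12+\frac1{402}$. So assume that $L_1=\{1,2\}$, that $c_{12}=0$, and that the other $w_i$ sum to less than $0.01$. Then $\delta_i\le0$ outside $L_1$. If $|a_1|,|a_2|\le0.7$, we get $\sum_i\delta_i\le0.49$ and are done.

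Otherwise, say $|a_1|>0.7$, and let $v$ be the neighbor of $1$ in $R$. The vector $y=(V_i(v))_i$ satisfies $\langle a,y\rangle=((I-P)a)_v=0$. As $T\succeq2I$, the square completed at $v$ gives $\mathcal R\ge2\langle a,T^{-1}\chi_v\rangle^2$. Finally,
$$
|\langle a,T^{-1}\chi_v\rangle|\ge\Bigl|\sum_{i\in N_L(v)}w_ia_i\Bigr|-\frac{|\langle w,a\rangle|\langle w,\chi_v\rangle}{1+\tau}
\ge0.34-\frac{0.72\cdot0.51}2>0.15.
$$
So $f_k(G)\ge\mathcal R>0.04$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By Lemma~\ref{lem:rows}, $f_k(G)\ge\binom k2$ if $\ell=1$, and $f_k(G)\ge\binom{\ell-k}2-1\ge k^2/8$ if $k\ge2\ell\ge4$. So it suffices to show, for $\ell\ge2$, that $f_k(G)$ is at least an absolute constant times $M:=\ell(\ell-1)/(216n)$.

If $\ell_1\ge30$, adding the bounds of Lemmas~\ref{lem:rows} and~\ref{lem:many} gives $2f_k(G)\ge M$. Let $\ell_1<30$. If $\eta=0$ and $\ell>\ell_1$, then $\ell-\ell_1\ge\ell/30$, so $f_k(G)\ge M/30$.

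In the remaining cases we show $f_k(G)\ge1/500$. This is enough, since Lemma~\ref{lem:rows} gives $f_k(G)+2\ge M$. If $\eta>0$, apply Lemma~\ref{lem:nofull}. Otherwise $L=L_1$ and there is a full vertex, so $K_{\ell+1}$ is a component of $G$. If some $r_v\ge2$, then $f_k(G)\ge1/4$ by Lemma~\ref{lem:rows}. If not, the other components are isolated vertices and $e(R)$ single edges. Then $\sigma_k(G)\le2\ell+(k-1)(\ell-1)+e(R)$, and so $f_k(G)\ge\binom{\ell-k}2+k-1\ge1$.
\end{proof}

\section{A spectral stability theorem}
\begin{theorem}\label{thm:stability}
Fix $k\ge2$. Every sequence of graphs $G$ with orders $n\to\infty$ and $f_k(G)\to0$ has a subsequence of type 1 or type 2.
\end{theorem}
\begin{proof}
We first bound the matching number, as in~\cite{HMT}. For a matching $M$, Ky Fan's theorem gives $\sigma_k(G)\le\sigma_k(G-M)+2k$. By Theorem~\ref{thm:uniform},
$$
f_k(G)\ge f_k(G-M)+|M|-2k\ge|M|-2k.
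$$
So for large $n$ the graph $G$ has a vertex cover of size at most $4k$.

Pass to a subsequence in which the cover has fixed size and each of its vertices has degree that is constant or tends to infinity. Let $L$ consist of the vertices of the second kind. Then $e(R)$ is bounded. We may assume that $G[L]$, the graph $H$ formed by the edges of $G[R]$, and the edges between $L$ and $V(H)$ do not depend on $n$. If $L\ne\emptyset$, then \eqref{eq:sep} holds.

If $\ell>k$, Lemma~\ref{lem:top} gives $\sigma_k(G)\le\sigma_\ell(G)-q_\ell(G)\le e(G)+O(1)-q_\ell(G)$. Then $f_k(G)\to\infty$, a contradiction. Thus $j=k-\ell\ge0$. Let $\lambda_i(C)$ be the $i$th largest eigenvalue of $C$. Interlacing and $C\preceq Q(G[R])+\ell I$ give
$$
q_{\ell+i}(G)\le\lambda_i(C)\le q_i(G[R])+\ell.
$$
Using Lemma~\ref{lem:top} and $\binom{k+1}2=\binom{\ell+1}2+\ell j+\binom{j+1}2$, we obtain
$$
f_k(G)+o(1)\ge\left(\binom\ell2-e(L)\right)+f_j(G[R])+\sum_{i=1}^j\bigl(q_i(G[R])+\ell-\lambda_i(C)\bigr).
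$$
Here $f_0(G[R])=e(R)$, and the inequality is trivial if $L=\emptyset$.

The number $f_j(G[R])$ does not depend on $n$, as adding isolated vertices does not change it. For $j\ge2$ it is positive by Theorem~\ref{thm:uniform}. For $j=1$ it equals $1$ if $e(H)=0$. Otherwise $q_1(H)-2$ is the adjacency spectral radius of the line graph of $H$. So $f_1(H)\ge0$, with equality exactly when the line graph is complete, that is, when $H$ is a star or a triangle.

All three terms on the right are therefore nonnegative, and each tends to $0$. Hence $L$ is a clique and $j\le1$. If $j=0$, then $e(R)=0$ and we have type 2. If $j=1$, then $H$ is a star or a triangle, and $Q(H)-\diag(\nu_v:v\in V(H))$ has the same largest eigenvalue as $Q(H)$. Since the Perron vector of $Q(H)$ is positive, $\nu_v=0$ on $V(H)$, and we have type 1.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:small}}
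\begin{proof}[Proof of Theorem~\ref{thm:main}]
The expansion of $f_k(S_{n,k-1}^+)$ is given by Lemma~\ref{lem:benchmark}. Suppose that, for infinitely many $n$, some $n$-vertex graph $G\not\cong S_{n,k-1}^+$ has $f_k(G)\le f_k(S_{n,k-1}^+)$. Then $f_k(G)\to0$ by Lemma~\ref{lem:benchmark} and Theorem~\ref{thm:uniform}. Theorem~\ref{thm:stability} provides a subsequence of type 1 or 2, which contradicts Theorem~\ref{thm:extremal}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Put $h=k-1$ and $r=n-k-1$. The hypothesis gives $r\ge n/2\ge7$. Let $Q=Q(S_{n,h}^+)$, and let $P$ be the projection onto the eigenvectors of its $k$ largest eigenvalues. Take $u$ in the $K_h$-part, $w$ in the $K_2$-part, and $v$ among the other $r$ vertices. We show that deleting $uv$ decreases $f_k$.

Let $y$ be a unit eigenvector for the eigenvalue $\theta$ of Lemma~\ref{lem:benchmark}, with $y_v>0$. Then $y_u=-(1-\theta/h)y_v$ and $y_w=\frac{h-\theta}{h+2-\theta}y_v<y_v$. The eigenvalue equation at $u$ gives $h-\theta\le h(r+2)/(n-2)$. Consequently $h-\theta\le r+2$, $\theta/h\ge(k-3)/n$ and $1=\|y\|^2\le2(r+2)y_v^2$. For $\zeta=(y_u+y_v)^2$ we obtain
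\begin{equation}\label{eq:zeta}
(r^2-2r-3)\zeta\ge\frac{r(r+2)}2\cdot\frac{(k-3)^2}{2(r+2)n^2}\ge\frac{(k-3)^2}{8n}\ge2.
\end{equation}

Let $g=e_u+e_v$, so that $Q'=Q-gg\T$ is the signless Laplacian of $S_{n,h}^+-uv$. The projection $z$ of $g$ onto the $h$-eigenspace of $Q$ has $\|z\|^2=1-1/r$. Hence $\|Pg\|^2=1+M$, where $M=1/r-\zeta$, and $\tr(Q'P)=\sigma_k(S_{n,h}^+)-1-M$. If $M<0$, we are done by Ky Fan's theorem.

Let $M\ge0$. In the orthonormal basis obtained from $Pg$ and $z$, the compression of $Q'-hI$ to their span is $\left(\begin{smallmatrix}\alpha&\beta\\\beta&\delta\end{smallmatrix}\right)$, where
$$
\alpha=\frac{r+3+(h-\theta)\zeta}{1+M}-1-M,\quad\beta^2=(1+M)\left(1-\frac1r\right),\quad\delta=\frac1r-1.
$$
In the range of $P$, replace the direction $Pg$ by the top eigenvector of this compression. This increases $\tr(Q'P)$ by more than $M$ provided that $M(M+\alpha-\delta)<\beta^2$. That inequality is equivalent to $M(2+(h-\theta+1)\zeta)<(r-1)\zeta$, which follows from $M<1/r$, $h-\theta\le r+2$ and \eqref{eq:zeta}. Thus $\sigma_k(S_{n,h}^+-uv)>\sigma_k(S_{n,h}^+)-1$.
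\end{proof}

\section{Concluding remarks}
We have determined the minimum of $f_k$ over graphs of order $n$ up to an absolute constant factor for all $2\le k\le n$, and exactly for $n\ge n_0(k)$. The exact minimum for smaller $n$ remains open. Since the proof of Theorem~\ref{thm:main} passes to subsequences, it gives no explicit value of $n_0(k)$. Proposition~\ref{prop:small} shows that $n_0(k)$ grows at least quadratically, and we expect this to be the true order.

\begin{conjecture}
Theorem~\ref{thm:main} holds with $n_0(k)=O(k^2)$.
\end{conjecture}

\end{document}
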